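\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}_+}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of ballisticity for random walks\\ avoiding their convex hull with a finite memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d \geq 2$ and $k \geq d-1$. Comets, Menshikov and Wade showed that a random walk in $\R^d$ which may not step through the convex hull of the origin and its last $k+1$ positions escapes at a deterministic positive speed, in a random limiting direction. We give a short, self-contained proof. It uses renewal times that are read off from fair coin tosses, and needs no auxiliary homogeneous process and no coupling estimates. The proof applies to any bounded isotropic step law without an atom at zero. This includes the uniform law on the sphere, a case left open by those authors.
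\end{abstract}

\medskip
\noindent
{\em Key words:} Self-interacting random walk; convex hull; rancher; renewal; limiting direction.

\medskip
\noindent
{\em AMS Subject Classification:} 60K35 (Primary) 60G50, 60F15, 52A22 (Secondary).

\section{Introduction and main result}

For a random walk that is repelled by its own past, a basic question is whether the repulsion makes it \emph{ballistic}, meaning that its position divided by time has a non-zero limit. The interaction may be local, as for the excited walk~\cite{BW}, or it may involve distant parts of the trajectory, as for the prudent walk~\cite{BFV}; see~\cite{Pemantle} for a survey of related models.

An example of the second kind is the \emph{rancher} of Angel, Benjamini and Vir\'ag~\cite{ABV}, which avoids the convex hull of everything it has visited. They proved that in the plane its $\limsup$ speed is positive, and Zerner~\cite{Zerner} proved the same for the $\liminf$ speed. To our knowledge, the existence of a limiting speed and direction remains open. Comets, Menshikov and Wade~\cite{CMW} introduced a version that remembers only the origin and a fixed number of recent positions, and proved that it is ballistic. The purpose of this note is to give a simpler proof of their theorem.

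We define the model with a general step law. Fix integers $d \geq 2$ and $k \geq d-1$, and let $B := \{ y \in \R^d : \|y\| \leq 1\}$. Let $\mu$ be a probability measure on $B$ that is invariant under orthogonal transformations and has $\mu(\{0\}) = 0$. Given positions $X_0, \ldots, X_n$, set
\[
H_n := \conv \bigl( \{0\} \cup \{ X_j : (n-k)^+ \leq j \leq n \} \bigr) ,
\]
and call $y \in \R^d$ \emph{admissible} at time $n$ if $X_n + ty \notin H_n$ for all $t \in (0,1]$. The walk starts at $X_0 = 0$. Given $\calF_n := \sigma(X_0, \ldots, X_n)$, its next step $\Delta_n := X_{n+1} - X_n$ has law $\mu$ conditioned on being admissible; by Lemma~\ref{lem:geometry}(i) below, this makes sense. When $\mu$ is uniform on $B$ we have the walk of~\cite{CMW}. (There the admissible set is replaced by its closure, which adds a null set.)

\begin{theorem}
\label{thm:main}
There are a constant $v > 0$, depending only on $d$, $k$ and $\mu$, and a random vector $\ell$, uniformly distributed on the unit sphere, such that
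\[
\lim_{n \to \infty} \frac{X_n}{n} = v \ell, \text{ a.s.,} \qquad \text{and} \qquad \lim_{n \to \infty} \frac{\Exp \|X_n\|}{n} = v .
\]
\end{theorem}

For $\mu$ uniform on $B$ this is Theorem~1.1 of~\cite{CMW}. For $\mu$ uniform on the sphere it answers a question raised in~\cite[\S 1]{CMW}. We do not revisit the explicit evaluation of the speed for $d=2$, $k=1$ given in that paper.

The proof in~\cite{CMW} obtains renewals by steering the walk through chains of small balls. It then constructs a spatially homogeneous process and couples it to the walk, with a quantitative bound on the probability of failure. Our proof rests instead on two observations about \emph{outward} steps, those with $\Delta_n \cdot X_n > 0$. Whatever the history, the next step is outward with probability at least $1/2$; and after $k$ outward steps in a row, every outward step is admissible. Consequently, renewal times can be defined from fair coins alone, and the gaps between them are i.i.d. At these times the walk is an isotropic Markov chain, whose transverse drift is exactly zero. All that remains is to show that its radial drift has a limit at infinity. No rate is needed, and dominated convergence suffices.

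We use no result of~\cite{CMW}, but we keep several of its ideas: a reflection to show that the radial drift is non-negative, a simplex inside the hull to make it positive, the use of renewals and of symmetry between them, and martingales for the final limits. That forward steps are admissible at a record time was used by Zerner~\cite[\S 5]{Zerner}, for records of the diameter. Splitting a transition law with a coin goes back to Athreya and Ney~\cite{AN} and Nummelin~\cite{Nummelin}, and runs in an auxiliary i.i.d.\ sequence were used to build renewal times by Comets and Zeitouni~\cite{CZ}.

The note is arranged as follows. Section~\ref{sec:prelim} proves the two observations and deduces that $\|X_n\|$ grows linearly. Section~\ref{sec:renewal} constructs the embedded chain and shows that its radial drift converges. Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}
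\label{sec:prelim}

Write $\hat x := x/\|x\|$ for $x \neq 0$, and fix a unit vector $e$. Under $\mu$ the direction $\hat y$ is uniform and independent of $\|y\|$. In particular, $\mu$ has mean zero and gives no mass to hyperplanes through the origin. We use two standard facts about martingales.
\begin{itemize}
\item[(M1)] If $(\xi_j)$ is adapted to $(\calG_j)$ and $\sup_j \Exp [\xi_j^2] < \infty$, then, a.s.,
\[
j^{-1} \sum_{i<j} \bigl( \xi_{i+1} - \Exp [ \xi_{i+1} \mid \calG_i ] \bigr) \to 0 .
\]
(This is the $L^2$ martingale convergence theorem together with Kronecker's lemma.)
\item[(M2)] A martingale with uniformly bounded increments converges a.s.\ on the event that its path is bounded~\cite[Theorem~5.3.1]{Durrett}.
\end{itemize}

Let $K_n$ be the set of non-negative linear combinations of the vectors $X_j - X_n$ with $(n-k)^+ \leq j \leq n$. The inadmissible vectors at time $n$ form the convex cone generated by $H_n - X_n$, which is
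\begin{equation}
\label{eq:cone}
C_n := K_n - \RP X_n .
\end{equation}
Denote the sets of admissible vectors and of admissible outward vectors by
\[
A_n := \R^d \setminus C_n , \qquad A_n^+ := \{ y \in A_n : y \cdot X_n > 0 \} .
\]
The first lemma is deterministic, and allows any starting point.

\begin{lemma}
\label{lem:geometry}
Let $X_0, \ldots, X_n \in \R^d$ be a path all of whose steps are admissible.
\begin{itemize}
\item[(i)] We have $\mu(A_n) \geq 1/2$, and $X_n \neq 0$ if $n \geq 1$.
\item[(ii)] If $X_n \neq 0$, then $\mu(A_n^+) \geq \frac12 \mu(A_n)$ and $\int_{A_n} y \cdot \hat X_n \, \mu(\ud y) \geq 0$.
\item[(iii)] If $\Delta_j$ is outward for all $(n-k)^+ \leq j < n$, then $y \cdot X_n \leq 0$ for all $y \in C_n$. Thus $A_n^+ = \{ y : y \cdot X_n > 0 \}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The cone $C_0$ is a ray or a point. For $n \geq 1$ we have $X_n \notin H_{n-1}$, so $X_n \neq 0$, and there is $h \neq 0$ with $h \cdot (z - X_n) \leq 0$ for all $z \in H_{n-1}$. Since $H_n \subseteq \conv (H_{n-1} \cup \{X_n\})$, the cone $C_n$ lies in the half-space $\{ y : h \cdot y \leq 0\}$, which has measure $1/2$.

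(ii) Let $u := \hat X_n$, and consider the reflection $Sy := y - 2 (y \cdot u) u$. If $y \cdot u < 0$ and $Sy \in C_n$, then $y = Sy + 2 |y \cdot u| (-u) \in C_n$, because $-u \in C_n$. Hence $S$ maps $\{ y \in A_n : y \cdot u < 0\}$ into $A_n^+$. Both claims follow, since $S$ preserves $\mu$ and $|y \cdot u|$.

(iii) An outward step increases the norm. So every $z \in H_n$ has $\|z\| \leq \|X_n\|$, and therefore $(z - X_n) \cdot X_n \leq 0$.
\end{proof}

The next result is the only place where the size of $k$ relative to $d$ matters.

\begin{proposition}
\label{prop:liminf}
There is a constant $\rho > 0$ such that $\liminf_{n \to \infty} n^{-1} \|X_n\| \geq \rho$, a.s.
\end{proposition}

\begin{proof}
For $n \geq 1$, Lemma~\ref{lem:geometry}(ii) gives
\begin{equation}
\label{eq:drift}
\Exp \bigl[ \|X_{n+1}\| - \|X_n\| \bigm| \calF_n \bigr] \geq D_n := \Exp [ \Delta_n \cdot \hat X_n \mid \calF_n ] \geq 0 .
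\end{equation}
Choose $\eta > 0$ with $\mu \{ y : |y \cdot e| \leq \eta \} \leq 1/8$. Let $L_j$ be the linear span of the $X_i$ with $(j-d+2)^+ \leq i \leq j$, a proper subspace containing $X_j$. Call $\Delta_j$ \emph{wide} if it is outward and $\dist (X_{j+1}, L_j) = \dist (\Delta_j, L_j) > \eta$. By Lemma~\ref{lem:geometry}(i), the conditional law of $\Delta_j$ is at most $2\mu$. So by Lemma~\ref{lem:geometry}(ii), for $j \geq 1$,
\begin{equation}
\label{eq:wide}
\Pr ( \Delta_j \text{ is wide} \mid \calF_j ) \geq \tfrac12 - 2 \cdot \tfrac18 = \tfrac14 .
\end{equation}

We claim that there is a constant $c>0$ such that $D_n \geq c$ whenever $\Delta_{n-k-1}, \ldots, \Delta_{n-1}$ are all wide. On this event, let $u := \hat X_n$ and $m := n-d+1 \geq n-k$. By Lemma~\ref{lem:geometry}(iii), $-y \cdot u \geq 0$ on $C_n$. Since $\mu$ has mean zero and $C_n$ is a cone,
\begin{equation}
\label{eq:cone-integral}
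D_n = \frac{1}{\mu(A_n)} \int_{C_n} (-y \cdot u) \, \mu(\ud y) \geq \kappa \int_{C_n \cap B} (-y \cdot u) \, \ud y ,
\end{equation}
where $\kappa := \int \|y\| \, \mu(\ud y) \big/ \int_B \|y\| \, \ud y > 0$. The set $C_n \cap B$ contains the simplex $T$ with vertices $0$, $-u/d$, and $(X_j - X_n)/d$ for $m \leq j < n$. The average of $-y \cdot u$ over $T$ equals its average over the vertices, which is at least $1/(d(d+1))$. Wideness gives $\|X_m\| \geq \eta$ and, taking successive distances to linear spans, $|\det (X_m, \ldots, X_n)| \geq \eta^{d-1} \|X_m\|$. Hence the volume of $T$ is
\[
\frac{|\det (X_m, \ldots, X_n)|}{d! \, d^d \, \|X_n\|} \geq \frac{\eta^{d-1} \|X_m\|}{d! \, d^d \, (\|X_m\| + d)} \geq \frac{\eta^d}{d! \, d^d \, (\eta + d)} .
\]
With~\eqref{eq:cone-integral}, this proves the claim.

By~\eqref{eq:drift}, \eqref{eq:wide} and the claim, $\Exp [ \|X_{n+k+2}\| - \|X_n\| \mid \calF_n ] \geq 4^{-k-1} c$ for all $n \geq 1$. Applying (M1) to the increments of $\|X_{j(k+2)}\|$, and recalling that the steps are bounded, we obtain the result with $\rho = 4^{-k-1} c/(k+2)$.
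\end{proof}

\section{Renewal structure}
\label{sec:renewal}

When $X_n \neq 0$, Lemma~\ref{lem:geometry}(i)--(ii) shows that
\begin{equation}
\label{eq:split}
g_n^{1} := \frac{\1_{A_n^+}}{\mu(A_n^+)} \qquad \text{and} \qquad g_n^{0} := \frac{2 \cdot \1_{A_n}}{\mu(A_n)} - \frac{\1_{A_n^+}}{\mu(A_n^+)}
\end{equation}
are probability densities with respect to $\mu$, supported on $A_n$ and with values in $[0,4]$. Their average is the conditional density of $\Delta_n$. We may therefore construct the walk as follows. First sample i.i.d.\ fair coins $V_0, V_1, \ldots \in \{0,1\}$. Then, given the coins and $X_0, \ldots, X_n$, draw $\Delta_n$ with density $g_n^{V_n}$. (The initial step from the origin is drawn from $\mu$.) If $n \geq 1$ and $V_n = 1$, then $\Delta_n$ is outward.

Call $n \in \{2k, 4k, 6k, \ldots\}$ a \emph{renewal time} if
\[
V_{n-k} = \cdots = V_{n+k-1} = 1 ,
\]
and let $\tau_1 < \tau_2 < \cdots$ be the renewal times. These blocks of coins are disjoint, so $\tau_1, \tau_2 - \tau_1, \ldots$ are i.i.d., each being $2k$ times a geometric variable with success probability $4^{-k}$. In particular, $\Exp [\tau_1^2] < \infty$ and
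\begin{equation}
\label{eq:tau}
\tau_j / j \to \lambda := 2k \, 4^k , \text{ a.s.}
\end{equation}
Set $W_j := X_{\tau_j}$ and $\calG_j := \sigma ( \tau_1, \ldots, \tau_j, X_0, \ldots, X_{\tau_j} )$.

For $x \neq 0$, let $\Pr_x$ (with expectation $\Exp_x$) be the law of the same construction started from $X_0 = x$, with the coins conditioned on $V_0 = \cdots = V_{k-1} = 1$. The hulls $H_n$ still include the origin. The conditioning does not affect the law of $\tau_1$, and $\|X_{\tau_1} - x\| \leq \tau_1$. The construction commutes with every orthogonal map $O$, so
\begin{equation}
\label{eq:isotropy}
\text{the law of $O X_{\tau_1}$ under $\Pr_x$ is the law of $X_{\tau_1}$ under $\Pr_{Ox}$.}
\end{equation}

\begin{lemma}
\label{lem:markov}
For $j \geq 1$, the conditional law of $W_{j+1}$ given $\calG_j$ is the law of $X_{\tau_1}$ under $\Pr_{W_j}$.
\end{lemma}

\begin{proof}
Work on the event $\{\tau_j = n\}$, on which $\Delta_{n-k}, \ldots, \Delta_{n+k-1}$ are outward. For $n \leq m < n+k$, Lemma~\ref{lem:geometry}(iii) shows that $\Delta_m$ is drawn from $\mu$ conditioned on $\{ y : y \cdot X_m > 0 \}$. For the same reason, this is also the rule for the first $k$ steps under $\Pr_x$. For $m \geq n+k$, the densities~\eqref{eq:split} at time $m$ depend only on $X_{m-k}, \ldots, X_m$, and so involve no position before time $n$. Finally, $\{\tau_j = n\}$ is determined by $V_0, \ldots, V_{n+k-1}$, and the later coins are independent of $(V_0, \ldots, V_{n+k-1}, X_0, \ldots, X_n)$.

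Hence, given $\calG_j$, the sequence $(X_{n+i}, V_{n+i})_{i \geq 0}$ has law $\Pr_{X_n}$. Its first renewal time is $\tau_{j+1} - n$.
\end{proof}

By~\eqref{eq:isotropy}, the radial drift $\Exp_x \|X_{\tau_1}\| - \|x\|$ depends only on $r = \|x\|$. Denote it by $b(r)$.

\begin{proposition}
\label{prop:limit}
The limit $b_\infty := \lim_{r \to \infty} b(r)$ exists and is finite.
\end{proposition}

\begin{proof}
Start from $x = re$ and condition on the coins $V = (V_0, V_1, \ldots)$. This fixes $\tau_1 = n$, say. The steps $(\Delta_0, \ldots, \Delta_{n-1})$ then have a density $f_r \leq 4^n$ with respect to $\mu^{\otimes n}$. It equals $\prod_{m<n} g_m^{V_m}(y_m)$ if the steps $y_0, \ldots, y_{n-1}$ are all admissible from the starting point $re$, and zero otherwise. We show that $f_r$ converges pointwise as $r \to \infty$.

Fix $y_0, \ldots, y_{n-1}$, and write $s_m := y_0 + \cdots + y_{m-1}$. As $r$ varies, $X_m = re + s_m$ moves along a line, while the cone $K_m$ in~\eqref{eq:cone} does not change. For any fixed $y$, the set
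\[
\{ z \in \R^d : y \in K_m - \RP z \}
\]
is convex: it is $\R^d$ if $y \in K_m$, and $K_m - (0,\infty) y$ otherwise. The set $\{ z : y \cdot z > 0 \}$ is also convex. A line meets a convex set in an interval, so for each $y$ the indicators $\1_{A_m}(y)$ and $\1_{A_m^+}(y)$ are constant for all large $r$. By bounded convergence, $\mu(A_m)$ and $\mu(A_m^+)$ converge. If some $y_m$ is inadmissible for all large $r$, then $f_r(y_0, \ldots, y_{n-1})$ is eventually zero. Otherwise all the $y_m$ are admissible for large $r$, the denominators in~\eqref{eq:split} are at least $1/4$, and each factor $g_m^{V_m}(y_m)$ converges. This proves the pointwise convergence.

Since $\|re + s_n\| - r$ is bounded in absolute value by $n$ and tends to $e \cdot s_n$, it follows that
\[
\Exp_{re} \bigl[ \|X_{\tau_1}\| - r \bigm| V \bigr] = \int \bigl( \|re + s_n\| - r \bigr) f_r \, \ud \mu^{\otimes n}
\]
converges as $r \to \infty$. The left-hand side is bounded in absolute value by the integrable variable $\tau_1$, and the law of $V$ does not depend on $r$. Averaging over $V$ and using dominated convergence completes the proof.
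\end{proof}

\section{Speed and direction}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:liminf} and~\eqref{eq:tau},
\begin{equation}
\label{eq:W-liminf}
\liminf_{j \to \infty} j^{-1} \|W_j\| \geq \rho \lambda > 0 , \text{ a.s.}
\end{equation}
By Lemma~\ref{lem:markov}, given $\calG_j$, the increment $\|W_{j+1}\| - \|W_j\|$ has mean $b(\|W_j\|)$ and second moment at most $\Exp[\tau_1^2]$. By~\eqref{eq:W-liminf} and Proposition~\ref{prop:limit}, $b(\|W_j\|) \to b_\infty$ a.s. So (M1) gives $j^{-1} \|W_j\| \to b_\infty$ a.s., and $b_\infty > 0$ by~\eqref{eq:W-liminf}.

For the direction, apply~\eqref{eq:isotropy} to the map that fixes $x$ and acts as $-1$ on $x^\perp$. This shows that $\Exp_x \hat X_{\tau_1}$ is a multiple of $\hat x$. Hence, by Lemma~\ref{lem:markov},
\[
\Exp [ \hat W_{j+1} \mid \calG_j ] = (1 - a_j) \hat W_j ,
\]
where, on taking the scalar product with $\hat W_j$,
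\[
a_j = \Exp [ 1 - \hat W_{j+1} \cdot \hat W_j \mid \calG_j ] = \tfrac12 \Exp \bigl[ \|\hat W_{j+1} - \hat W_j\|^2 \bigm| \calG_j \bigr] \in [0,2] .
\]
The inequality $\|\hat y - \hat x\| \leq 2 \|y-x\|/\|x\|$ gives $a_j \leq 2 \Exp[\tau_1^2] / \|W_j\|^2$, so $\sum_j a_j < \infty$ a.s.\ by~\eqref{eq:W-liminf}. Thus the martingale
\[
\hat W_j + \sum_{i=1}^{j-1} a_i \hat W_i
\]
has uniformly bounded increments and an a.s.\ bounded path. By (M2), applied to each coordinate, it converges a.s. The sum converges absolutely, so $\hat W_j$ converges a.s.\ to a unit vector $\ell$.

We have shown that $W_j / j \to b_\infty \ell$ a.s. If $\tau_j \leq n < \tau_{j+1}$, then~\eqref{eq:tau} gives $n/j \to \lambda$ and $\|X_n - W_j\| \leq \tau_{j+1} - \tau_j = o(j)$. Therefore $X_n/n \to v \ell$ a.s., with $v := b_\infty/\lambda > 0$. The law of the walk started at the origin is invariant under orthogonal transformations, so $\ell$ is uniform on the sphere. Finally, $\|X_n\| \leq n$, so $n^{-1} \Exp \|X_n\| \to v$ by bounded convergence.
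\end{proof}

\end{document}
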